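\documentclass[prd,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}
\title{Optimal bounds on the seesaw scale and on proton decay\\
in the flipped $SU(5)$ with Witten's loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest right-handed neutrino mass that Witten's two-loop
mechanism can generate in the flipped $SU(5)$ theory, for any number of
5- and 10-dimensional scalars and any potential with a locally stable
vacuum. The maximum depends on the potential through a single quartic
coupling. We then determine analytically which lepton flavor states can
be emitted in proton decay under this ceiling, for arbitrary CP phases
and both neutrino mass orderings. The resulting bounds on
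$p\to\pi^0\mu^+$ and $p\to\pi^0e^+$ reach lightest neutrino masses in the
meV range, need no cosmological input, and are saturated in the model
with two scalar pentuplets.
\end{abstract}
\maketitle

\section{Introduction}
Neutrino oscillations and proton decay probe two high scales, the seesaw
scale and the unification scale, which most unified models leave
unrelated. The two become linked if the right-handed (RH) neutrino masses
are a loop effect of the same fields that make the proton decay. Witten
found such a two-loop effect in $SO(10)$~\cite{Witten}, and it also
operates~\cite{LV,AKM} in the flipped $SU(5)$ theory~\cite{flipped}.

Arbel\'aez, Kole\v{s}ov\'a and Malinsk\'y~\cite{AKM} noticed that in the
nonsupersymmetric flipped $SU(5)$ vacuum stability limits the size of
this loop, and that the limit restricts the flavor of the lepton emitted
in proton decay. Estimating the loop up to an unknown factor $K$, they
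obtained an upper bound on $\Gamma(p\to\pi^0\mu^+)$ and a lower bound on
the sum of the muon and positron widths. These bounds assumed normal
ordering and a small CP phase in the relevant lepton rotation. With all
phases free, their scan showed an effect only for a lightest neutrino
mass below about $10^{-6}$~eV.

The loop was later computed for one and two scalar pentuplets by Harries,
Malinsk\'y and Zdr\'ahal~\cite{HMZ}, who also gave a numerical upper
limit on it. It is far smaller than first estimated, and for small
third-family mixing it calls for a rather heavy light-neutrino spectrum.
Fonseca, Malinsk\'y, Mi\v{r}\'atsk\'y and Zdr\'ahal~\cite{FMMZ} corrected
a factor of two and scanned over all phases, obtaining limits on the
neutrino mass scale and on the muon mode from the requirement of
successful thermal leptogenesis. For an unrestricted Majorana mass matrix
there are the unitarity bounds of Ref.~\cite{HHNT}. To our knowledge,
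what Witten's loop alone implies for proton decay with general phases has
not been worked out.

We answer this question in two steps. First, we write the loop as an
integral over an elementary positive density and maximize it over all
scalar sectors made of $5$'s and $10$'s. The result,
Eq.~(\ref{ceiling}), is an exact supremum at two loops. It is stronger
than the numerical limit of Ref.~\cite{HMZ} and holds for any number of
multiplets. Second, we solve the seesaw constraint for a general complex
lepton rotation. The weights of the three neutrino mass eigenstates in
the emitted lepton fill the polygon (\ref{polygon}), up to a small error
that we bound explicitly. This gives optimal, phase-independent bounds on
the partial widths. At the reference point of Ref.~\cite{AKM} they set in
near $10^{-3}$~eV instead of $10^{-6}$~eV.

Section~\ref{sec:theory} defines the framework and derives the ceiling on
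the RH neutrino masses. Section~\ref{sec:flavor} contains the flavor
analysis, and Sec.~\ref{sec:real} shows that a realistic model saturates
the bounds. We conclude in Sec.~\ref{sec:concl}. The loop calculation,
the properties of the loop function and an error-free form of the flavor
criterion are given in the appendices.

\section{$SU(5)\otimes U(1)$ with a radiative seesaw scale}
\label{sec:theory}
\subsection{Fields and couplings}
Each generation consists of $10_M\ni(Q,d^c,\nu^c)$,
$\overline5_M\ni(u^c,L)$ and $1_M=e^c$. We admit any number of scalars
$10_H=(10,+1)$ and $5_H^a=(5,-2)$, with all renormalizable couplings. The
Yukawa term that enters the loop is
\be\label{yukawa}
{\cal L}\ni\tfrac18\sum_a Y_a\,\varepsilon_{ijklm}
10_M^{ij}10_M^{kl}(5^a_H)^m+h.c.,
\ee
where the symmetric flavor matrices $Y_a$ are normalized like the
down-quark Yukawa matrix of the standard model (SM). The relations
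$M_d=M_d^T$ and $M_\nu^D=M_u^T$ hold for any number of pentuplets.

In a vacuum that preserves the SM group, a unitary rotation among the
$10_H$'s leaves only one of them, $\Phi$, with a vacuum expectation value
$\vev{\Phi^{45}}=V_G$. The gauge bosons $X=(3,2,+\tfrac16)$ have
$m_X^2=g^2V_G^2/2$, where $g$ is the $SU(5)$ coupling. The part of the
potential that contains only $\Phi$ is
\be
\tfrac12m^2{\rm Tr}\,\Phi^\dagger\Phi
+\tfrac14\lambda_1({\rm Tr}\,\Phi^\dagger\Phi)^2
+\tfrac14\lambda_2{\rm Tr}(\Phi^\dagger\Phi\Phi^\dagger\Phi).
\ee

Every scalar multiplet contains one color triplet
$\Delta=(3,1,-\tfrac13)$ or its conjugate. We write the mass-squared
matrix of all these triplets as $m_X^2S$, with the index $0$ for the one
in $\Phi$ and $a$ for the one in $5_H^a$. Local stability of the
tree-level vacuum requires $S\geq0$. The stationarity condition
$m^2=-(2\lambda_1+\lambda_2)V_G^2$ gives
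$m_X^2S_{00}=m^2+2\lambda_1V_G^2=-\lambda_2V_G^2$, so that
\be\label{s0}
s_0\equiv S_{00}=2|\lambda_2|/g^2.
\ee
These are the only two properties of the potential that we need.

\subsection{Proton decay observables}
As in Refs.~\cite{AKM,HMZ,FMMZ}, we assume that gauge boson exchange
dominates proton decay and that the light neutrino masses come from the
type-I seesaw with one light Higgs doublet. We use the basis with
$M_u=D_u={\rm diag}(m_u,m_c,m_t)$ and write the light neutrino mass
matrix as $U_\nu^TD_\nu U_\nu$, with $D_\nu={\rm diag}(m_1,m_2,m_3)$.
Then~\cite{DFP,AKM}
\be\label{X}
X_\alpha\equiv
\frac{\Gamma(p\to\pi^0e_\alpha^+)}
{\tfrac12|V_{ud}|^2\,\Gamma(p\to\pi^+\overline\nu)}
=|(VU_\nu)_{\alpha1}|^2
\ee
for $\alpha=e,\mu$. Here $V$ is the lepton mixing matrix including its
Majorana phases. We define $X_\tau$ by the last expression, so that
$X_e+X_\mu=1-X_\tau$.

\subsection{Witten's loop with any number of scalars}
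\subsubsection{The relevant graphs}
In the unitary gauge, assign $B-L=-\tfrac23$ to all bosons with the SM
quantum numbers of $X$ or $\Delta$, and zero to gluons and colorless
bosons. All propagators and all fermion vertices then conserve $B-L$. A
Majorana mass therefore needs a purely bosonic vertex.

Since the fermions are massless, the open fermion line must have an odd
number of Yukawa vertices. A line with one or two vertices in total would
need a scalar coupled to $\nu^c\nu^c$ or to $\nu^cQ$, and there is none.
At two loops this leaves three bosons that are emitted from the line and
meet in one cubic vertex. By $B-L$ and hypercharge they are $X$, $X$ and
$\Delta$. The only such vertex comes from the kinetic term of $\Phi$.
Additional multiplets thus add no graphs to the two topologies of
Ref.~\cite{HMZ}. They enter only through the triplet propagator.

\subsubsection{The Majorana mass matrix}
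Appendix~\ref{app:loop} shows that, up to an overall phase,
\be\label{M}
M_\nu^M=\frac{6g^4V_G}{(4\pi)^4}\sum_aY_a\,[\psi(S)]_{a0},
\ee
where
\begin{align}
\psi(s)&=\int_0^\infty\!dt\,\frac{s}{s+t}
\int_0^\infty\!dx\,\frac{W(x)}{(x+t)^2},\label{psi}\\
W(x)&=x^2\Big[1-2\Big(1-\frac1x\Big)_+^{3}
+\Big(1-\frac4x\Big)_+^{3/2}\Big],\label{W}
\end{align}
and $z_+=\max(z,0)$. The prefactor agrees with Ref.~\cite{FMMZ}, and
$3-\psi$ corresponds to the function $I_3$ of Ref.~\cite{HMZ}.

The representation (\ref{psi}) allows us to prove two facts, see
Appendix~\ref{app:prop}:
\begin{itemize}
\item[(i)] $\psi$ is increasing and strictly concave, with $\psi(0)=0$
and $\psi(\infty)=6$.
\item[(ii)] The logarithmic slope $\gamma(s)=s\psi'/\psi$ lies in $(0,1)$
and is nonincreasing.
\end{itemize}

\subsubsection{The ceiling from vacuum stability}
Let $\|\cdot\|$ denote the largest singular value, so that $\|M_\nu^M\|$
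is the mass of the heaviest RH neutrino. We measure the Yukawa couplings
by the basis-independent number
\be
y=\max_{\sum|n_a|^2=1}\Big\|\sum_an_aY_a\Big\|.
\ee
Let $s_i\geq0$ be the eigenvalues of $S$, and let $\vev{\cdot}$ be the
average over them, weighted by the squared overlap of each eigenvector
with the state $0$. Then $\vev s=s_0$ and
\be\label{variance}
\sum_a|\psi(S)_{a0}|^2\leq\sum_{k\neq0}|\psi(S)_{k0}|^2
=\vev{\psi^2}-\vev\psi^2 .
\ee
The size of Witten's loop is thus controlled by the standard deviation of
$\psi$ over the triplet spectrum.

We claim that the maximum of this standard deviation at fixed $s_0>0$ is
\be\label{kappa}
\kappa(s_0)=\max_{0<\omega<1}\sqrt{\omega(1-\omega)}\;\psi(s_0/\omega).
\ee
The value $\kappa$ is reached by a spectrum with weight $1-\omega$ at
$s=0$ and weight $\omega$ at $s_0/\omega$. To see that no spectrum does
better we construct a linear majorant, as is usual in moment
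problems~\cite{KS}.

Let $\omega$ be a maximizer in Eq.~(\ref{kappa}), and put
$s_*=s_0/\omega$, $\psi_*=\psi(s_*)$ and $c=\omega\psi_*$. Stationarity
in $\omega$ gives $2\gamma(s_*)=(1-2\omega)/(1-\omega)$. Equivalently,
$h(s_*)=2c$ for
\be
h(s)=\psi(s)\,\frac{1-2\gamma(s)}{1-\gamma(s)}.
\ee
By (i) and (ii), the first factor of $h$ is positive and increasing, and
the second is nondecreasing and positive at $s_*$. Hence $h<2c$ for
$s<s_*$ and $h>2c$ for $s>s_*$. The function $R(s)=\psi(\psi-2c)/s$
satisfies
\be
s^2R'(s)=\psi\,(1-\gamma)\,(2c-h),
\ee
so it has its global maximum at $s_*$. Therefore
$(\psi-c)^2\leq c^2+R(s_*)s$ for all $s\geq0$, and
\begin{align}
\vev{\psi^2}-\vev\psi^2&\leq\vev{(\psi-c)^2}\leq c^2+R(s_*)s_0\nn\\
&=\omega(1-\omega)\psi_*^2 ,
\end{align}
which proves the claim.

Combining this with Eqs.~(\ref{M}) and (\ref{variance}) we obtain our
first main result,
\be\label{ceiling}
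\|M_\nu^M\|\leq M_{\rm max}\equiv
\frac{6\sqrt2\,g^3}{(4\pi)^4}\;y\,m_X\,
\kappa\!\left(\frac{2|\lambda_2|}{g^2}\right).
\ee
The number of multiplets, the trilinear couplings and all other quartic
couplings have dropped out.

\subsubsection{Perturbativity}
The function $\kappa$ increases with $s_0$ and tends to $3$, the limit
found in Ref.~\cite{HMZ}, only for $|\lambda_2|\to\infty$. For $g=0.5$
the expansion (\ref{large}) gives $\kappa\approx2.24$ at $|\lambda_2|=1$
and $\kappa\approx2.81$ at $|\lambda_2|=4\pi$. We use the latter value.

The coupling $y$ is limited by tree-level unitarity~\cite{AABN}. Each
component of a pentuplet with Yukawa matrix $Y$ couples to three distinct
pairs of fields in $10_M$. Neglecting gauge exchange, the $s$-wave matrix
for two fermions of equal helicity then has an eigenvalue of modulus at
least $3\,{\rm Tr}(Y^\dagger Y)/16\pi$. Requiring it to stay below
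$\tfrac12$ gives $y\leq\sqrt{8\pi/3}\approx2.9$. We keep $y$ explicit and
take $y=1$ for reference.

\subsubsection{The condition on $U_\nu$}
Following Ref.~\cite{FMMZ}, we account for the running of the light
masses by a common factor $r\approx1.32$. The $m_i$ below are low-energy
masses, while the quark masses are high-scale ones. The seesaw formula
turns Eq.~(\ref{ceiling}) into
\be\label{central}
\big\|D_uU_\nu^\dagger D_\nu^{-1}U_\nu^*D_u\big\|\leq\Lambda
\equiv rM_{\rm max}.
\ee
With $g=0.5$ and the reference scale of Ref.~\cite{AKM},
\be\label{Lambda}
\Lambda\approx5\times10^{12}\,{\rm GeV}\times
y\,\frac{m_X}{10^{16.5}\,{\rm GeV}}.
\ee

In numerical examples we take $m_u=0.5$~MeV, $m_c=0.25$~GeV and
$m_t=80$~GeV. For real $U_\nu$ the 33 entry in Eq.~(\ref{central}) is at
least $m_t^2/\max_im_i$, which is $1.3\times10^{14}$~GeV for a
hierarchical spectrum. At the reference scale this excludes the case
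treated analytically in Ref.~\cite{AKM}, so the phases have to be kept.

\section{General flavor analysis}\label{sec:flavor}
Let $u,v,w$ be the columns of $U_\nu^*$. By Eq.~(\ref{X}), proton decay
depends only on $u$. We must therefore find the unit vectors $u$ that can
be completed to a solution of Eq.~(\ref{central}).

We write $p_i=|u_i|^2$ and $A=D_\nu^{-1}$. The lightest and
next-to-lightest neutrinos carry the labels $\ell$ and $n$, so
$(\ell,n)=(1,2)$ for normal and $(3,1)$ for inverted ordering. Three mass
parameters will appear,
\be
m_{ct}=\frac{m_cm_t}{\Lambda},\quad m_{cc}=\frac{m_c^2}{\Lambda},\quad
\eta=\frac{m_1m_2m_3}{m_{ct}^2}.
\ee
For $\Lambda=5\times10^{12}$~GeV one has $m_{ct}=4$~meV and
$m_{cc}=0.0125$~meV.

\subsection{Parameter space}
\paragraph*{1. Necessary conditions.}
Let ${\cal B}=(v,w)^TA\,(v,w)$. Its singular values $b_1\geq b_2$ depend
only on $u$. Its determinant is a cofactor of
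$U_\nu^\dagger AU_\nu^*$, whose inverse is $U_\nu^TD_\nu U_\nu$, and so
\be
b_1b_2=\frac{|\sum_im_iu_i^2|}{m_1m_2m_3}.
\ee
The lower $2\times2$ block of the matrix in Eq.~(\ref{central}) is
$N=D{\cal B}D$ with $D={\rm diag}(m_c,m_t)$, and it must obey
$\|N\|\leq\Lambda$. From $|\det N|\leq\Lambda^2$ and
$\|{\cal B}\|\leq\|N\|/m_c^2$ we get
\be\label{two}
\Big|\sum_im_iu_i^2\Big|\leq\eta,\qquad b_1\leq\frac1{m_{cc}}.
\ee

\paragraph*{2. Sufficiency.}
Suppose that $u$ satisfies (\ref{two}). By Takagi's
factorization~\cite{HJ} we can choose $v,w$ such that
${\cal B}={\rm diag}(b_1,-b_2)$. If $m_c^2b_1\geq m_t^2b_2$, this choice
gives $\|N\|=m_c^2b_1\leq\Lambda$. Otherwise rotate $v,w$ by a real angle
$\theta$. The matrix $N$ stays real and symmetric with a fixed
determinant. Its trace is negative at $\theta=0$ and equals
$m_t^2b_1-m_c^2b_2>0$ at $\theta=\pi/2$. Where the trace vanishes,
$\|N\|=m_cm_t\sqrt{b_1b_2}\leq\Lambda$.

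In the second case the two heavier RH neutrinos form a pseudo-Dirac pair,
as at the level crossings studied in Ref.~\cite{AFS}. Their mass is
proportional to $m_cm_t$ rather than $m_t^2$. This is how a hierarchical
light spectrum fits under the ceiling.

It remains to restore the first row and column. Let
$x=\xi_2m_cv+\xi_3m_tw$ with $|\xi_2|^2+|\xi_3|^2=1$. Then $|x|\leq m_t$
and $|x^TAx|\leq\Lambda$, which imply
$|x_\ell|^2/m_\ell\leq\Lambda+m_t^2/m_n$. Consequently
\be
|Ax|^2\leq\frac{|x_\ell|^2}{m_\ell^2}+\frac{m_t^2}{m_n^2}
\leq\frac{\Lambda+2m_t^2/m_n}{m_\ell}.
\ee
Define
\be\label{eps}
\epsilon=\frac{m_u^2}{m_\ell\Lambda}
\Big(1+\frac{2m_t^2}{m_n\Lambda}\Big).
\ee
The off-diagonal part of the first row has norm
$\max_xm_u|u^TAx|\leq\sqrt\epsilon\,\Lambda$, and the 11 entry is at most
$m_u^2/m_\ell\leq\epsilon\Lambda$ in modulus. The norm of the full matrix
is therefore at most
\be
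\Lambda\left\|\begin{pmatrix}\epsilon&\sqrt\epsilon\\
\sqrt\epsilon&1\end{pmatrix}\right\|=(1+\epsilon)\Lambda .
\ee

Thus the conditions (\ref{two}) are necessary, and they are sufficient
once $\Lambda$ in Eq.~(\ref{central}) is multiplied by $1+\epsilon$. At
the reference point $\epsilon\lesssim1.5\times10^{-8}\,{\rm eV}/m_\ell$.
Appendix~\ref{app:exact} gives a criterion without this rescaling.

\paragraph*{3. The allowed polygon.}
At fixed $p_i$, the minimum of $|\sum m_iu_i^2|$ over phases is the
largest $m_ip_i$ minus the other two, or zero if this difference is
negative. Next, split $A$ into its $\ell\ell$ entry and a remainder of
norm $1/m_n$. The first piece, restricted to the plane orthogonal to $u$,
has norm $(1-p_\ell)/m_\ell$. Hence
\be\label{b1}
\Big|b_1-\frac{1-p_\ell}{m_\ell}\Big|\leq\frac1{m_n}.
\ee
This yields our second main result. For every solution of
Eq.~(\ref{central}), the point $(p_1,p_2,p_3)$ lies in the polygon
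${\cal P}$ cut out of the triangle $p_i\geq0$, $\sum p_i=1$ by
\begin{subequations}\label{polygon}
\begin{align}
m_ip_i-\sum_{j\neq i}m_jp_j&\leq\eta\qquad(i=1,2,3),\label{poly1}\\
1-p_\ell&\leq\frac{m_\ell}{m_{cc}}+\frac{m_\ell}{m_n}.\label{poly2}
\end{align}
\end{subequations}

Conversely, take a point of ${\cal P}$ with the minimizing phases. By
Eq.~(\ref{b1}) it satisfies (\ref{two}) with $\Lambda$ enlarged by the
factor $1+2m_{cc}/m_n$. Every point of ${\cal P}$ is therefore realized
if $\Lambda$ is enlarged by
\be\label{slack}
(1+\epsilon)(1+2m_{cc}/m_n).
\ee
At the reference point this factor is below $1.02$ for
$m_\ell\geq10^{-6}$~eV and below $1.004$ for $m_\ell\geq10^{-4}$~eV. We
call a bound on the widths optimal when it is attained up to this factor.

\subsection{Observables}
The Majorana phases of $V$ are unknown and do not enter
Eq.~(\ref{central}). The three terms in
$X_\alpha=|\sum_iV_{\alpha i}u_i^*|^2$ can thus have any relative phases.
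With $a_i=|V_{\alpha i}|\sqrt{p_i}$, the optimal bounds for either
ordering are
\be\label{range}
\min_{\cal P}\Big(2\max_ia_i-\sum_ia_i\Big)_+^2\leq X_\alpha
\leq\max_{\cal P}\Big(\sum_ia_i\Big)^2 .
\ee
The upper bound is smaller than one exactly when the point
$p_i=|V_{\alpha i}|^2$ lies outside ${\cal P}$.

In the case of most interest, the maximum reduces to a problem in one
variable. Take normal ordering with $m_1\geq m_{cc}$, so that
(\ref{poly2}) is automatic. The $i=3$ inequality in (\ref{poly1}) reads
$\sum k_ip_i\leq0$, where
\be
(k_1,k_2,k_3)=(-m_1-\eta,\,-m_2-\eta,\,m_3-\eta).
\ee
If $\sum k_i|V_{\alpha i}|^2>0$, as happens for $\alpha=\mu,\tau$ at
small $\eta$, then
\be\label{dual}
X_\alpha^{\rm max}=\min_{0\leq\zeta<1/(m_2+\eta)}\;
\sum_i\frac{|V_{\alpha i}|^2}{1+\zeta k_i}.
\ee
Indeed, $\sum(1+\zeta k_i)p_i\leq1$ on ${\cal P}$, so by the
Cauchy--Schwarz inequality each $\zeta$ gives an upper bound. The sum
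decreases at $\zeta=0$ and diverges at the other end, so its minimum is
interior. There, stationarity says that the point
$p_i\propto|V_{\alpha i}|^2/(1+\zeta k_i)^2$ has $\sum k_ip_i=0$. This
point saturates the Cauchy--Schwarz inequality. It also satisfies the
other two inequalities (\ref{poly1}), because $m_3p_3$ is then the
largest of the three terms.

\subsection{Results}
For illustration we use $\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$,
$|\Delta m^2_{31}|=2.5\times10^{-3}$~eV$^2$, $s_{12}^2=0.307$,
$s_{13}^2=0.022$, $s_{23}^2=\tfrac12$ and $\cos\delta=0$. Then
$|V_{\mu i}|^2=|V_{\tau i}|^2=(0.161,0.350,0.489)$.

\paragraph*{1. Onset of the constraints.}
The inequalities (\ref{poly1}) cut into the triangle exactly when
$\eta<\max_im_i$, that is, when
\be\label{threshold}
m_\ell\,m_n<\Big(\frac{m_cm_t}{\Lambda}\Big)^2 .
\ee
For $\Lambda\leq m_t^2/m_n$, the failure of (\ref{threshold}) also
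implies $m_\ell\geq m_{cc}$. Above this threshold the loop therefore
restricts none of the $X_\alpha$.

At the reference point the threshold is $m_1\approx1.8$~meV for normal
ordering and $m_3\approx0.3$~meV for inverted ordering. It scales roughly
as $\Lambda^{-2}$, and for $y=2.9$ it is $m_1\approx0.2$~meV.

The scan of Ref.~\cite{AKM} provides a check. Its value $K=8$ corresponds
to $\Lambda\approx1.3\times10^{14}$~GeV, for which Eq.~(\ref{threshold})
gives $m_1\lesssim3\times10^{-6}$~eV. This matches the onset near
$10^{-6}$~eV found there for random phases.

\paragraph*{2. Normal ordering.}
Table~\ref{tab} lists values of Eq.~(\ref{dual}). At the reference point
$X_\mu^{\rm max}<1$ for $m_1\lesssim0.8$~meV. For
$m_{cc}\leq m_1\ll m_{ct}^2/m_3$ the polygon narrows to the segment
$m_2p_2=m_3p_3$, and the bound tends to
\be\label{plateau}
X_\alpha^{\rm max}=1-
\frac{(\sqrt{m_3}\,|V_{\alpha3}|-\sqrt{m_2}\,|V_{\alpha2}|)^2}{m_2+m_3}.
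\ee
This limit involves oscillation data only. It gives $X_\mu\lesssim0.83$
and $X_e+X_\mu\gtrsim0.17$.

\begin{table}[t]
\caption{The optimal bound $X_\mu^{\rm max}$ for normal ordering. The
approximate minimizer $\zeta$ of Eq.~(\ref{dual}), in eV$^{-1}$, is given
in brackets. For our mixing parameters the lower bound on $X_e+X_\mu$ is
$1-X_\mu^{\rm max}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$m_1$ (meV)&$\Lambda=5\times10^{12}$ GeV&$\Lambda=10^{12}$ GeV\\ \hline
0.1&0.87 [18]&0.83 [24]\\
0.3&0.94 [10]&0.83 [24]\\
1&1&0.85 [21]\\
3&1&0.90 [15]\\
5&1&0.94 [10]
\end{tabular}
\end{ruledtabular}
\end{table}

Below $m_{cc}$, the inequality (\ref{poly2}) tightens the bounds further.
At the reference point with $m_1=10^{-6}$~eV it requires
$p_1\gtrsim0.92$. Near $p\approx(0.92,0.068,0.012)$,
Eq.~(\ref{range}) then gives $X_\mu\lesssim0.38$ and $X_e\gtrsim0.40$.
For $m_\ell\ll m_{cc}$ one approaches $X_\alpha=|V_{\alpha\ell}|^2$, the
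pattern obtained in Ref.~\cite{EGNNO} for a specific supersymmetric
scenario.

\paragraph*{3. Inverted ordering.}
For $m_3\ll m_{ct}^2/m_1$ and $m_1\approx m_2$, the first condition in
(\ref{two}) forces $u_2=\pm iu_1$. Then
$X_e\leq s_{13}^2+\max(Z_+,Z_-)$ with
$Z_\pm=\tfrac12|V_{e1}\pm iV_{e2}|^2$. These two numbers have sum
$c_{13}^2$ and product $m_{\beta\beta}^2/4m_2^2$, where
$m_{\beta\beta}=|\sum m_iV_{ei}^2|$ governs neutrinoless double beta
decay. In this limit
\be
X_e\leq s_{13}^2+\frac12\left(c_{13}^2
+\sqrt{c_{13}^4-m_{\beta\beta}^2/m_2^2}\right).
\ee
The bound falls from $0.96$ to $0.51$ as $m_{\beta\beta}$ goes from its
smallest to its largest value.

\paragraph*{4. Relation to the lifetime.}
The partial lifetime $\tau=\Gamma^{-1}(p\to\pi^+\overline\nu)$ is
proportional to $m_X^4$ and does not depend on $U_\nu$. It is about
$10^{38.5}$~yr at the reference scale~\cite{AKM}, so Eq.~(\ref{Lambda})
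can be written as
\be
\Lambda\approx7\times10^{11}\,{\rm GeV}\times
y\,\Big(\frac{\tau}{10^{35}\,{\rm yr}}\Big)^{1/4}.
\ee
A shorter lifetime thus makes the flavor bounds stronger. For $y=1$ the
last column of Table~\ref{tab} corresponds to
$\tau\approx5\times10^{35}$~yr, and $X_\mu^{\rm max}<1$ then holds up to
$m_1\approx10$~meV.

Such a lifetime requires threshold effects that lower $m_X$. They could
come, for example, from light $(3,2,+\tfrac16)$ components of additional
$10_H$'s, which have no Yukawa couplings. Equations~(\ref{ceiling}) and
(\ref{polygon}) still apply, with the appropriate running parameters.

\section{A realistic scenario that saturates the bounds}\label{sec:real}
With a single pentuplet, Eq.~(\ref{M}) gives $M_\nu^M\propto M_d$ for any
number of $10_H$'s. The light spectrum is then too
hierarchical~\cite{AKM}. The next simplest field content, one $10_H$ and
two pentuplets, already saturates our bounds.

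Let $5_H^1$ contain the light doublet and a heavy triplet that does not
mix with the others. Its Yukawa couplings reproduce all charged fermion
masses and the quark mixing. Since the charged lepton mass matrix is
arbitrary, they also give any prescribed $V$ for any $U_\nu$.

Give $5_H^2$ a positive mass-squared term and the trilinear coupling
$\Phi\Phi5_H^2$, and couple it to fermions only through $Y_2$. The first
two parameters set $S_{22}$ and $S_{20}$ freely. The corresponding block
of $S$ can therefore be positive definite and arbitrarily close to
\be
s_*\begin{pmatrix}\omega&\sqrt{\omega(1-\omega)}\\
\sqrt{\omega(1-\omega)}&1-\omega\end{pmatrix},
\ee
for which $|\psi(S)_{20}|=\kappa$. The vacuum is locally stable if also
$2\lambda_1+\lambda_2>0$.

Now $M_\nu^M$ is proportional to the arbitrary symmetric matrix $Y_2$,
and $y^2\leq\|Y_2\|^2+y_b^2$, where $y_b\sim10^{-2}$ is the bottom Yukawa
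coupling. Every symmetric matrix with norm below
$M_{\rm max}(1-y_b^2/y^2)^{1/2}$ is thus realized. Up to this negligible
factor, neither Eq.~(\ref{ceiling}) nor the bounds of
Sec.~\ref{sec:flavor} can be improved without further assumptions.

No extreme tuning of the triplet masses is needed. Since
$\psi(10^{-3})\approx0.02$, a triplet thirty times lighter than $X$ comes
within one percent of the ceiling for the values of $\lambda_2$ quoted
above. The two mixed triplets couple only to $QQ$ and $d^c\nu^c$, so they
do not mediate dimension-six proton decay at tree level.

\section{Conclusions and outlook}\label{sec:concl}
In renormalizable flipped $SU(5)$ models with scalar $5$'s and $10$'s,
the two-loop RH neutrino masses obey the ceiling (\ref{ceiling}). Two
pentuplets suffice to approach it. At fixed $g$, $m_X$, $y$ and
$\lambda_2$, further multiplets cannot raise it.

The ceiling confines the lepton emitted in proton decay to the polygon
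(\ref{polygon}). The flavor correlations proposed in Ref.~\cite{AKM} thus
have a counterpart for arbitrary CP phases and both orderings. For normal
ordering and the reference unification scale, it extends to neutrino
masses two to three orders of magnitude above the range found there for
general phases.

Optimality also shows how far the mechanism can be tested. Above the
threshold (\ref{threshold}) it does not restrict the ratios $X_\alpha$,
and for $m_1>m_{cc}$ the bound on $X_\mu$ does not fall below about
$0.8$. Stronger limits, such as those of Ref.~\cite{FMMZ}, need an
additional input like leptogenesis. Moreover, the lifetime at the
reference scale is beyond planned experiments.

Our results are of leading order. Three-loop terms and corrections to the
vacuum will shift $M_{\rm max}$, especially at large $y$ or
$|\lambda_2|$. The solution of Eq.~(\ref{central}) holds for any
$\Lambda$, so such corrections can be included by updating this one
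number.

\appendix
\section{THE TWO-LOOP INTEGRAL}\label{app:loop}
In this appendix $\alpha,\beta,\gamma$ are color indices and $i,j$ are
weak indices. Write $10_M^{45}=\nu^c$, $10_M^{\alpha i}=Q^{\alpha i}$,
$10_M^{\alpha\beta}=\varepsilon^{\alpha\beta\gamma}d^c_\gamma$ and
$\Phi^{\alpha\beta}=\varepsilon^{\alpha\beta\gamma}\Delta^*_{0\gamma}$.
Up to Hermitian conjugates and overall signs, the vertices are
\begin{align}
&\tfrac{g}{\sqrt2}\,Q^\dagger_{\alpha j}\bar\sigma^\mu
\big(X^\alpha_{i\mu}\varepsilon^{ij}\nu^c
+X^{*j}_{\beta\mu}\varepsilon^{\alpha\beta\gamma}d^c_\gamma\big),\nn\\
&Y_a\big(\nu^cd^c_\gamma-\tfrac12\varepsilon_{\alpha\beta\gamma}
\varepsilon_{ij}Q^{\alpha i}Q^{\beta j}\big)\Delta_a^\gamma,\nn\\
&\tfrac12g^2V_G\,\varepsilon^{\alpha\beta\gamma}\varepsilon_{ij}\,
X^{*i}_\alpha\!\cdot\!X^{*j}_\beta\,\Delta^*_{0\gamma}.
\end{align}

In the first topology each external $\nu^c$ turns into a $Q$. In the
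second, one of them turns into a $Q$ and then into a $d^c$. The
coefficients of
$Y_a\varepsilon_{\alpha\beta\gamma}\varepsilon^{ij}
X^\alpha_iX^\beta_j\Delta_a^\gamma\nu^c\nu^c$ are $-g^2/4$ and $+g^2/2$,
respectively. There are two contractions with the cubic vertex, each with
the index sum $6\times2$. Matching to $\tfrac12M_\nu^M\nu^c\nu^c$ gives
the factor $2\times24\times(g^2/4)(g^2V_G/2)=6g^4V_G$.

We use Euclidean momenta in $d$ dimensions and set $m_X=1$. Let $p,k$ be
the $X$ momenta, $q=p+k$, $t=q^2$ and $\int_p=\int d^dp/(2\pi)^d$. At zero
external momentum, up to a phase,
\begin{align}
M_\nu^M&=6g^4V_G\sum_aY_a\int_qF(t)\,[(t+S)^{-1}]_{a0},\label{MF}\\
F&=\int_p\frac1\Pi\Big[\frac{N_1}{p^2k^2}-\frac{2N_2}{p^2q^2}\Big]
\equiv F_1+2F_2,
\end{align}
where $\Pi=(1+p^2)(1+k^2)$. The numerators are
$\tfrac14{\rm tr}[\gamma_\rho\sla k\sla p\gamma_\mu]$ and
$\tfrac14{\rm tr}[\sla q\gamma_\rho\sla p\gamma_\mu]$, contracted with
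$(\delta^{\mu\nu}+p^\mu p^\nu)(\delta^{\nu\rho}+k^\nu k^\rho)$. This gives
\begin{align}
N_1&=p\!\cdot\!k\,(\Pi+d-1),\\
N_2&=p\!\cdot\!q\,(\Pi+1-d)-(2+p^2)[p^2q^2-(p\!\cdot\!q)^2].\nn
\end{align}

We do the $p$ integral first. Define $A_0=\int_p(p^2+1)^{-1}$ and
$B_{ij}=\int_p(p^2+i)^{-1}(k^2+j)^{-1}$ for $i,j\in\{0,1\}$. Partial
fractions and the cancellation of scalar products against denominators
give
\begin{align}
F_1&=\tfrac{dt}2B_{00}
+(d-1)\big[\tfrac{t+2}2B_{11}-(t+1)B_{01}\big],\nn\\
tF_2&=\tfrac{d-2}2A_0+\tfrac{(1+t)(d-2-t)}2B_{01}
+\tfrac{t(t+6-2d)}4B_{11}.\nn
\end{align}
Their combination is
\begin{align}
F={}&\frac{dt}2\,(B_{00}-2B_{01}+B_{11})+2\,(B_{11}-B_{01})\nn\\
&+\frac{d-2}{t}\,(B_{01}+A_0).\label{F}
\end{align}
Each of the three terms is finite at $d=4$ and falls like $1/t$ up to
logarithms. The off-diagonal propagator in Eq.~(\ref{MF}) falls like
$1/t^2$. The $q$ integral therefore converges and we may set $d=4$.

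The function $\phi=-16\pi^2F$ is analytic off the negative $t$ axis and
vanishes at infinity. It has no pole at $t=0$, since $B_{01}(0)=-A_0$.
The spectral densities of $16\pi^2B_{00}$, $16\pi^2B_{01}$ and
$16\pi^2B_{11}$ at $t=-x$ are the phase-space factors $1$,
$\rho_1=(1-1/x)_+$ and $\rho_2=(1-4/x)_+^{1/2}$. By Eq.~(\ref{F}), the
density of $\phi$ is
\be\label{Wprime}
2x+\Big(\frac2x+2-4x\Big)\rho_1+2(x-1)\rho_2=W'(x),
\ee
with $W$ from Eq.~(\ref{W}). Hence
\be
\phi(t)=\int_0^\infty\!dx\,\frac{W'(x)}{x+t}
=\int_0^\infty\!dx\,\frac{W(x)}{(x+t)^2}.
\ee
Finally, $\int_q=(16\pi^2)^{-1}\int t\,dt$ and
$t(t+S)^{-1}=1-S(t+S)^{-1}$. The unit matrix has no $a0$ element, and
Eqs.~(\ref{M}) and (\ref{psi}) follow.

\section{PROPERTIES OF THE LOOP FUNCTION}\label{app:prop}
\paragraph*{Positivity.}
For $x\leq1$ we have $W'=2x$. On $[1,4]$ the function $W'=6-2x-2/x^2$ is
concave, positive at $1$ and negative at $4$, so it has a single zero
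$x_*$. For $x>4$ we have $(x-1)^2\rho_2^2=(x-3)^2-4/x$, so
Eq.~(\ref{Wprime}) gives $W'<0$. Thus $W$ rises from zero up to $x_*$ and
then decreases. Since $W\sim6/x$ at large $x$, it is positive everywhere.
By Eq.~(\ref{psi}), $\psi$ is increasing and strictly concave with
$\psi(0)=0$. This also gives $0<\gamma<1$.

\paragraph*{Limits.}
The Mellin transform $\hat W(z)=\int_0^\infty W x^{z-1}dx$ exists for
$-2<{\rm Re}\,z<1$. The part with $x>1$ can be integrated term by term
for ${\rm Re}\,z<-2$ and then continued. In terms of Euler's beta
function,
\begin{align}
\hat W&=-2\,{\rm B}(-z-2,4)+4^{z+2}\,{\rm B}(-z-2,\tfrac52)\nn\\
&=\frac{12}{z(z+1)(z+2)}\left[\frac1{1-z}
-\frac{4^z\sqrt\pi\,\Gamma(1-z)}{\Gamma(\frac12-z)}\right].
\end{align}
The last fraction is $1+O(z^2)$, so $\psi(\infty)=\hat W(0)=6$. This
completes the proof of (i).

The Mellin transform of $6-\psi$ is $\pi^2z\hat W(z)/\sin^2\pi z$ for
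$0<{\rm Re}\,z<1$. With $L=\ln s$, its poles at $z=1,2$ give
\begin{align}
6-\psi={}&\frac{3L^2-3L+\frac43\pi^2-\frac72}{s}\nn\\
&+\frac{6L^2-14L+2\pi^2-\frac{85}6}{s^2}
+O\Big(\frac{L^2}{s^3}\Big).\label{large}
\end{align}
The pole at $z=-1$ gives $\psi\simeq-s(3L+\pi^2-\tfrac{15}2)$ at small
$s$, in agreement with the expansion of $I_3$ in Ref.~\cite{HMZ}.

\paragraph*{The logarithmic slope.}
Call a positive function log-concave if its logarithm is concave in the
logarithm of its argument. Property (ii) then says that $\psi$ is
log-concave. We use Pr\'ekopa's theorem~\cite{Prekopa}: if two
nonnegative functions on the real line have concave logarithms, so does
their convolution.

Let $\Omega(x)=\int_0^xW(x')dx'/x'$. Two integrations by parts turn
Eq.~(\ref{psi}) into
\be
\psi(s)=\int\frac{dt}t\,\frac{st}{(s+t)^2}
\int\frac{dx}x\,\frac{tx}{(t+x)^2}\,\Omega(x).
\ee
In logarithmic variables this is $\Omega$ convolved twice with the kernel
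$[2\cosh(\xi/2)]^{-2}$, whose logarithm is concave. It is therefore
enough to show that $\Omega$ is log-concave.

For $x<1$ the function $W$ is a pure power, and $W'$ is continuous at
$x=1$. For $1<x<4$, with a dot denoting $x\,d/dx$,
\be
W\ddot W-\dot W^2=-\frac6x(x-1)\big[(x-1)^3+3x-1\big]<0 .
\ee
So $W$ is log-concave for $x\leq x_*$. The same holds there for $\Omega$,
which is its convolution with a step function. For $x\geq x_*$ the
continuous slope $\dot\Omega/\Omega=W/\Omega$ decreases, because $W$
falls and $\Omega$ grows. This proves (ii).

\section{THE EXACT FLAVOR CRITERION}\label{app:exact}
Assume $m_\ell>m_u^2/\Lambda$, which is $5\times10^{-11}$~eV at the
reference point. Put $\sigma=\Lambda/m_u^2$ and $a=u^TAu$, so that
$|a|<\sigma$. For $z$ orthogonal to $u$ define
\begin{align}
l(z)&=u^TAz,\qquad P(z)=\frac{\sigma|l(z)|^2}{\sigma^2-|a|^2},\nn\\
Q(z)&=z^TAz+\frac{a^*l(z)^2}{\sigma^2-|a|^2}.
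\end{align}
Factor the binary quadratic form $Q$ as $2f_1f_2$ with linear forms
$f_i$, taking $f_1=f_2$ if the factors are linearly dependent. Then $u$
can be completed to a solution of Eq.~(\ref{central}) if and only if, for
some $\chi>0$, the Hermitian form
\be
K_\chi=P+\chi|f_1|^2+\chi^{-1}|f_2|^2
\ee
has its larger eigenvalue at most $\Lambda/m_c^2$ and its smaller
eigenvalue at most $\Lambda/m_t^2$.

To prove this, note that a symmetric matrix has
$\|M\|=\max_{|\xi|=1}{\rm Re}\,\xi^TM\xi$. Equation~(\ref{central}) is
thus equivalent to
\be
{\rm Re}\big[a\xi^2+2\xi\,l(z)+z^TAz\big]\leq\sigma|\xi|^2+H(z)
\ee
for all complex $\xi$ and all $z$. Here $H$ is the Hermitian form with
eigenvectors $v,w$ and eigenvalues $\Lambda/m_c^2$, $\Lambda/m_t^2$.
Maximizing over $\xi$ and then over the overall phase of $z$ gives
$G\equiv H-P\geq2|f_1||f_2|$.

This inequality follows from $H\geq K_\chi$ for any $\chi$. Conversely,
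suppose that it holds. If $f_1=f_2$, take $\chi=1$. Otherwise use
$f_1,f_2$ as coordinates. The inequality then says that
$G_{11},G_{22}>0$ and $\sqrt{G_{11}G_{22}}\geq1+|G_{12}|$. For
$\chi=\sqrt{G_{11}/G_{22}}$ the matrix $G-{\rm diag}(\chi,\chi^{-1})$ has
a nonnegative diagonal and a nonnegative determinant, so $H\geq K_\chi$.

Finally, $H\geq K_\chi$ implies the stated inequalities between the
ordered eigenvalues. If these hold, choosing $v,w$ as the eigenvectors of
$K_\chi$ gives $H\geq K_\chi$.

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, Phys. Lett. B {\bf 91}, 81 (1980).
\bibitem{LV} G.~K. Leontaris and J.~D. Vergados, Phys. Lett. B
{\bf 258}, 111 (1991).
\bibitem{AKM} C.~Arbel\'aez, H.~Kole\v{s}ov\'a, and M.~Malinsk\'y,
Phys. Rev. D {\bf 89}, 055003 (2014), arXiv:1309.6743.
\bibitem{flipped} S.~M. Barr, Phys. Lett. B {\bf 112}, 219 (1982);
J.~P. Derendinger, J.~E. Kim, and D.~V. Nanopoulos, Phys. Lett. B
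{\bf 139}, 170 (1984).
\bibitem{HMZ} D.~Harries, M.~Malinsk\'y, and M.~Zdr\'ahal, Phys. Rev. D
{\bf 98}, 095015 (2018), arXiv:1808.02339.
\bibitem{FMMZ} R.~Fonseca, M.~Malinsk\'y, V.~Mi\v{r}\'atsk\'y, and
M.~Zdr\'ahal, Phys. Rev. D {\bf 110}, 015030 (2024), arXiv:2312.08357.
\bibitem{HHNT} K.~Hamaguchi, S.~Hor, N.~Nagata, and H.~Takahashi,
arXiv:2407.11892.
\bibitem{DFP} I.~Dor\v{s}ner and P.~Fileviez P\'erez, Phys. Lett. B
{\bf 605}, 391 (2005), hep-ph/0409095.
\bibitem{KS} S.~Karlin and W.~J. Studden, {\em Tchebycheff Systems}
(Interscience, New York, 1966).
\bibitem{AABN} L.~Allwicher, P.~Arnan, D.~Barducci, and M.~Nardecchia,
JHEP {\bf 10}, 129 (2021), arXiv:2108.00013.
\bibitem{HJ} R.~A. Horn and C.~R. Johnson, {\em Matrix Analysis}
(Cambridge University Press, 1985), Sec.~4.4.
\bibitem{AFS} E.~K. Akhmedov, M.~Frigerio, and A.~Y. Smirnov, JHEP
{\bf 09}, 021 (2003), hep-ph/0305322.
\bibitem{EGNNO} J.~Ellis, M.~A.~G. Garcia, N.~Nagata, D.~V. Nanopoulos,
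and K.~A. Olive, JHEP {\bf 05}, 021 (2020), arXiv:2003.03285.
\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335
(1973).
\end{thebibliography}
\end{document}
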